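\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\hF}{\bar h_F}

\title{Inf-sup stability of nodal Stokes-like virtual elements\\ on simple polyhedral meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider lowest order Stokes-like virtual elements in three dimensions, with velocity unknowns at the vertices and one pressure per element.
We show that they are uniformly inf-sup stable on every mesh of shape-regular convex polyhedra in which exactly four elements meet at each interior vertex.
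Face unknowns are added only next to the boundary.
Faces and edges may be arbitrarily small, and dihedral angles arbitrarily close to~$\pi$.
Optimal, locking-free error estimates for the Stokes and elasticity problems follow.
\end{abstract}

\section{Introduction}\label{sec:intro}

The simplest conforming discretization of an incompressible medium has the velocity at the mesh vertices and one pressure in each element.
On simplices and cubes this pair is unstable~\cite{BBF}.
The classical remedy~\cite{BR} is to add a normal unknown on every face.
On polytopal meshes, this remedy is used in mimetic methods~\cite{BLM}, in the lowest order virtual element method (VEM) for the Stokes problem~\cite{ABMV}, and in the recent locking-free scheme of~\cite{DK}.
The divergence free virtual elements of~\cite{BLV,BDV} start from degree two and carry face unknowns as well.

General polytopes have more vertices than simplices and cubes, so the remedy may be superfluous.
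In two dimensions, Beir\~ao da Veiga and Lipnikov~\cite{BL} proved that it is, for regular meshes of convex polygons without short edges and with three edges at each interior vertex; see also~\cite{TPPMC}.
In three dimensions, elements with vertex unknowns only are widely used in solid mechanics~\cite{GTP,CBP}.
Sauren and Klinkel~\cite{SK} computed spurious pressures on patches of elements and concluded that at most four elements should meet at a vertex.
We know of no proof in the literature that this rule yields a uniform inf-sup condition.
Proving it is the purpose of this paper.

Our starting point is the work of Meng, Beir\~ao da Veiga, and Mascotto~\cite{MBM}, which treats degree at least two and leaves degree one aside as unstable.
They bound the energy of a Stokes-like virtual function by its degrees of freedom (DoFs), using the local Stokes problem and an estimate of its auxiliary pressure.
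Interpolation estimates then follow by looking at the DoFs alone.
We carry this idea to degree one and to elements with degenerate faces.
It reduces the inf-sup condition in the $H^1$ norm to the one in the energy norm of the method, which we prove by a geometric argument.
The results are the following.
\begin{enumerate}
\item The inf-sup condition holds in the energy norm of the method on every shape-regular mesh of convex polyhedra, with face unknowns only near the boundary and near vertices shared by more than four elements (Theorem~\ref{thm:infsup}).
The constant does not depend on the size or shape of faces and edges.
Neither~\cite{BL} nor its proof setting allows for such degeneracies.
\item The same holds in the $H^1$ norm of the virtual velocity, up to a logarithmic factor that is bounded under the usual VEM mesh assumptions.
\item The method converges at the optimal rate, uniformly in the incompressible limit, where its velocity is exactly divergence free (Theorem~\ref{thm:error}).
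\end{enumerate}

The difficulty is that stability cannot be checked one vertex at a time.
If a face is tiny and a nearby dihedral angle is almost flat, a vertex may fail to detect a pressure jump across a large face.
Our main geometric result, Theorem~\ref{thm:geometry}, shows that the jump is then detected at another vertex a bounded number of elements away.

Besides~\cite{MBM}, we borrow the convex lifting of simple cell complexes from Davis~\cite{Davis} and Aurenhammer~\cite{Aur}, and the passage from pressure jumps to the $L^2$ norm from Verf\"urth~\cite{Ver}.
Logarithmic stability bounds for small edges and faces appear in~\cite{BLR,BS}, and an error analysis in the discrete energy norm in~\cite{CC}.

\paragraph*{Notation.}
For a set $D$, we denote its diameter by $h_D$ and its measure by $|D|$.
We write $(\cdot,\cdot)_D$ and $\|\cdot\|_{0,D}$ for the $L^2$ product and norm, $|\cdot|_{k,D}$ for the $H^k$ seminorm, and $\|\cdot\|_{\infty,D}$ for the maximum norm.
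The space $L^2_0(D)$ consists of functions with zero mean, and $\eps(v)$ is the symmetric gradient of~$v$.
The constants hidden in $\lesssim$ and $\approx$ depend only on $\Omega$ and on the parameters $\rho$ and $\kappa$ introduced below.

\paragraph*{The model problem.}
Let $\Omega\subset\R^3$ be a bounded, connected, Lipschitz polyhedron, $f\in[L^2(\Omega)]^3$, and $\lambda\in(0,\infty]$.
We seek $(u,p)\in[H^1_0(\Omega)]^3\times L^2_0(\Omega)$ such that
\begin{equation}\label{model}
\begin{aligned}
2(\eps(u),\eps(v))_\Omega+(\div v,p)_\Omega&=(f,v)_\Omega &&\forall v\in[H^1_0(\Omega)]^3,\\
(\div u,q)_\Omega-\lambda^{-1}(p,q)_\Omega&=0 &&\forall q\in L^2_0(\Omega).
\end{aligned}
\end{equation}
This is linear elasticity with unit shear modulus if $\lambda<\infty$, and the Stokes problem if $\lambda=\infty$.

\paragraph*{Polyhedral meshes.}
A mesh is a finite partition of $\overline\Omega$ into closed convex polyhedra $K$.
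Any two of them are disjoint or intersect in a vertex, an edge, or a face of both.
Fix $\rho\in(0,1)$, and call $K$ and $K'$ \emph{neighbours} if $\dist(K,K')\le\rho\max(h_K,h_{K'})$.
We assume that
\begin{itemize}
\item[(M1)] every element $K$ contains a ball of radius $\rho h_K$;
\item[(M2)] neighbours $K$ and $K'$ satisfy $\min(h_K,h_{K'})\ge\rho\max(h_K,h_{K'})$.
\end{itemize}
By comparing volumes, each element has a bounded number of neighbours.
Hence it has a bounded number of faces and vertices.
Moreover, $|K|\approx h_K^3$ and $|\partial K|\approx h_K^2$.
For a face $F$, let $\hF$ be the largest diameter of the \emph{elements} containing it.
For a vertex $\nu$, let $h_\nu$ be the smallest diameter of the elements containing it.

A vertex is \emph{simple} if it lies in $\Omega$ and belongs to exactly four elements.
An element is \emph{regular} if it lies in $\Omega$ and all its vertices are simple; otherwise it is \emph{irregular}.
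Fix any $\kappa\in(0,\rho]$.
The faces that will carry an unknown, called \emph{enriched}, form a set $\mathcal F^+$ of interior faces such that
\begin{itemize}
\item[(E)] $\mathcal F^+$ contains every interior face $F$ lying within distance $\kappa\hF$ of an irregular element.
\end{itemize}
We call the mesh \emph{simple} if all its interior vertices are simple.
Generic Laguerre and Voronoi tessellations clipped to a convex domain are examples.
On a simple quasi-uniform mesh of size $h$, condition (E) concerns only $O(h^{-2})$ faces, all within distance $O(h)$ of $\partial\Omega$.

We use the following standard facts, which hold uniformly under (M1); see~\cite[Section~2]{BS} and~\cite[Section~III.3]{Galdi}.
The scaled trace and Poincar\'e inequalities hold on $K$, and
$\|w\|_{\infty,K}\lesssim\sum_{j=0}^2h_K^{j-3/2}|w|_{j,K}$.
For $D=K$ or $D=\Omega$,
\begin{equation}\label{bog}
\forall s\in L^2_0(D)\quad\exists\varphi\in[H^1_0(D)]^3:\qquad\div\varphi=s,\quad|\varphi|_{1,D}\lesssim\|s\|_{0,D}.
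\end{equation}

\paragraph*{Outline of the paper.}
Section~\ref{sec:spaces} introduces the spaces and establishes their stability and interpolation properties.
Section~\ref{sec:geometry} contains the geometric results.
Section~\ref{sec:infsup} derives the inf-sup condition and the error estimates, and Section~\ref{sec:conclusions} concludes.

\section{The lowest order Stokes-like spaces}\label{sec:spaces}

We define the spaces in Section~\ref{ss:spaces}, bound virtual functions by their DoFs in Section~\ref{ss:stability}, and deduce interpolation estimates in Section~\ref{ss:interpolation}.

\subsection{Virtual element spaces}\label{ss:spaces}

\paragraph*{Spaces on faces.}
Let $F$ be a face with $N_F$ vertices and a fixed unit normal $n_F$.
Split $F$ into triangles by joining its vertices to their average $x_F$.
The space $V_h(F)$ consists of the continuous vector fields that are affine on each triangle and satisfy
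\[
v(x_F)=\frac1{N_F}\sum_{\nu\in F}v(\nu)+\beta_F(v)\,n_F .
\]
Here $\beta_F(v)$ is a free real number if $F\in\mathcal F^+$, and is zero otherwise.
Affine fields belong to $V_h(F)$ and have $\beta_F=0$.
If $T'$ and $T''$ are the two triangles at the vertex $\nu$, then
\begin{equation}\label{weights}
\int_Fv=\sum_{\nu\in F}w_{F,\nu}\,v(\nu)+\frac{|F|}3\beta_F(v)\,n_F,
\qquad
w_{F,\nu}:=\frac{|T'|+|T''|}3+\frac{|F|}{3N_F}\gtrsim|F| .
\end{equation}

\paragraph*{Spaces on polyhedra.}
The space $V_h(K)$ consists of the fields $v\in[H^1(K)]^3$ such that, for some $s\in L^2_0(K)$,
\begin{equation}\label{local}
\begin{cases}
-\Delta v-\nabla s=0&\text{in }K,\\
\div v\text{ is constant}&\text{in }K,\\
v_{|\partial K}\text{ is continuous},\quad v_{|F}\in V_h(F)&\text{for all faces }F\text{ of }K.
\end{cases}
\end{equation}
The trace determines $\div v$, and then $v$.
Thus the vertex values and the numbers $\beta_F(v)$, $F\in\mathcal F^+$, are unisolvent DoFs.
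The space contains all affine fields.
We set
\[
V_h:=\{v\in[H^1_0(\Omega)]^3: v_{|K}\in V_h(K)\ \forall K\},\qquad
Q_h:=\{q\in L^2_0(\Omega): q_{|K}\text{ is constant }\forall K\}.
\]
Then $\div V_h\subset Q_h$.

For $v\in[H^1(K)]^3$, let $\Pi v$ be the affine field given by
\[
\nabla\Pi v=\frac1{|K|}\int_K\nabla v=\frac1{|K|}\int_{\partial K}v\otimes n_K,\qquad\int_{\partial K}(v-\Pi v)=0,
\]
where $n_K$ is the outward normal.
By~\eqref{weights}, $\Pi$ is computable on $V_h(K)$.
We use the ``dofi-dofi'' stabilization and the associated energy norm:
\[
S^K(v,w):=h_K\sum_{\nu\in K}v(\nu)\cdot w(\nu)+h_K\sum_{F\subset\partial K}\beta_F(v)\beta_F(w),
\]
\[
\tn v_K^2:=|\Pi v|_{1,K}^2+S^K(v-\Pi v,v-\Pi v),\qquad\tn v^2:=\sum_K\tn v_K^2 .
\]
The trace of $v\in V_h(K)$ is piecewise affine on a bounded number of triangles.
Also, $|\nabla\Pi v|\lesssim h_K^{-1}\|v-c\|_{\infty,\partial K}$ for every constant vector $c$.
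Therefore
\begin{equation}\label{equiv}
S^K(v,v)\approx h_K\|v\|_{\infty,\partial K}^2,\qquad
\tn v_K^2\approx h_K\min_{c\in\R^3}\|v-c\|_{\infty,\partial K}^2 .
\end{equation}
Let $\underline h_K$ be the smallest height of the triangles on $\partial K$, and $\nabla_t$ the tangential gradient.
The gradient of a barycentric coordinate has length one over the corresponding height.
This gives
\begin{equation}\label{tangential}
\|\nabla_tv\|_{\infty,\partial K}\lesssim\underline h_K^{-1}\|v\|_{\infty,\partial K},\qquad
\int_{\partial K}|\nabla_tv|\lesssim h_K\|v\|_{\infty,\partial K} .
\end{equation}

\subsection{Stability estimates}\label{ss:stability}

Set $\Lambda_K:=1+\log(h_K/\underline h_K)$ and $\Lambda:=\max_K\Lambda_K$.
Under the usual VEM assumptions, all edge lengths and face inradii of $K$ are comparable to $h_K$, and then $\Lambda\approx1$.

\begin{thm}\label{thm:stability}
Every $v\in V_h(K)$ satisfies $|v|_{1,K}^2\lesssim\Lambda_K\tn v_K^2$.
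\end{thm}
\begin{proof}
By scaling and~\eqref{equiv}, it suffices to show $|v|_{1,K}^2\lesssim\Lambda_K$ when $h_K=1$ and $\|v\|_{\infty,\partial K}=1$.

\medskip\noindent\textbf{Reduction to the boundary.}
We argue as in~\cite{MBM}.
The first line of~\eqref{local} reads
\[
(\nabla v,\nabla\varphi)_K+(s,\div\varphi)_K=0\qquad\forall\varphi\in[H^1_0(K)]^3 .
\]
Taking $\varphi$ from~\eqref{bog} yields $\|s\|_{0,K}\lesssim|v|_{1,K}$.
Let $z\in[H^1(K)]^3$ have the same trace as $v$, and take $\varphi=v-z$.
Since $(s,\div v)_K=0$,
\[
|v|_{1,K}^2=(\nabla v,\nabla z)_K+(s,\div z)_K\lesssim|v|_{1,K}\,|z|_{1,K} .
\]

\noindent\textbf{Extension of the trace.}
By convexity and (M1), a radial map $\Phi$ sends the unit ball onto $K$ and is uniformly bi-Lipschitz.
Let $\phi:=v\circ\Phi$ on the unit sphere.
Choose $z$ so that $z\circ\Phi$ is the harmonic extension of $\phi$.
Denote by $\langle\cdot\rangle_t$ the mean over pairs $(x,y)$ of points of the sphere at geodesic distance $t$.
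The trace theorem, with the Slobodeckij seminorm, gives
\[
|z|_{1,K}^2\lesssim\iint\frac{|\phi(x)-\phi(y)|^2}{|x-y|^3}\lesssim\int_0^\pi\big\langle|\phi(x)-\phi(y)|^2\big\rangle_t\,\frac{dt}{t^2} .
\]
The first bound in~\eqref{tangential} gives $|\phi(x)-\phi(y)|\lesssim\min(t/\underline h_K,1)$.
Integrating $\nabla_t\phi$ along geodesics, the second bound and rotation invariance give $\langle|\phi(x)-\phi(y)|\rangle_t\lesssim t$.
Hence
\[
|z|_{1,K}^2\lesssim\int_0^\pi\min(\underline h_K^{-1},t^{-1})\,dt\lesssim\Lambda_K .\qedhere
\]
\end{proof}

The discrete bilinear form is $a_h:=\sum_Ka_h^K$, where
\[
a_h^K(v,w):=2(\eps(\Pi v),\eps(\Pi w))_K+S^K(v-\Pi v,w-\Pi w).
\]
Clearly $|a_h^K(v,w)|\le2\tn v_K\tn w_K$.
Coercivity holds with no logarithm.

\begin{lem}\label{lem:korn}
Every $v\in V_h$ satisfies $\tn v^2\lesssim a_h(v,v)$.
\end{lem}
\begin{proof}
Let $N(w;D):=\int_D\big(\nabla w:\nabla w^T-(\div w)^2\big)$.
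An integration by parts shows that $N(w;D)$ depends only on the trace of $w$.
In particular, $N(v;\Omega)=0$.
On $K$, put $r:=v-\Pi v$.
Since $\int_K\nabla r=0$, we have $N(v;K)=N(\Pi v;K)+N(r;K)$.

To evaluate $N(r;K)$, extend the trace of $r$ continuously and affinely to the tetrahedra that join the boundary triangles to an interior point.
Integrate by parts on each tetrahedron.
The operators $n_j\partial_i-n_i\partial_j$ are tangential, so the interior terms cancel.
By~\eqref{tangential} and~\eqref{equiv},
\[
|N(r;K)|=\Big|\sum_{i,j}\int_{\partial K}r_i\,(n_j\partial_i-n_i\partial_j)r_j\Big|\lesssim h_K\|r\|_{\infty,\partial K}^2\lesssim S^K(r,r).
\]
Finally, $|\Pi v|_{1,K}^2\le2\|\eps(\Pi v)\|_{0,K}^2-N(\Pi v;K)$.
Sum over $K$ and use $\sum_KN(\Pi v;K)=-\sum_KN(r;K)$.
\end{proof}

\subsection{Interpolation estimates}\label{ss:interpolation}

For $u\in[H^2(K)]^3$, let $u_I\in V_h(K)$ have the vertex values of $u$ and $\beta_F(u_I)=0$ for all~$F$.

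\begin{thm}\label{thm:interpolation}
\emph{(i)} For all $u\in[H^2(K)]^3$,
\[
\tn{u_I-\Pi u}_K+h_K^{1/2}\|u-u_I\|_{\infty,\partial K}+\Lambda_K^{-1/2}|u-u_I|_{1,K}\lesssim h_K|u|_{2,K} .
\]
\emph{(ii)} For all $u\in[H^1_0(\Omega)]^3$, there is $v\in V_h$ such that
\[
\tn v^2+\sum_Kh_K^{-1}\|u-v\|_{0,\partial K}^2\lesssim|u|_{1,\Omega}^2 .
\]
\end{thm}
\begin{proof}
(i) The Poincar\'e and Sobolev inequalities give
\[
|u-\Pi u|_{1,K}+h_K^{1/2}\|u-\Pi u\|_{\infty,K}\lesssim h_K|u|_{2,K}.
\]
The field $u_I-\Pi u\in V_h(K)$ has the vertex values of $u-\Pi u$, and its other DoFs vanish.
Thus $\|u_I-\Pi u\|_{\infty,\partial K}\le\|u-\Pi u\|_{\infty,K}$.
With~\eqref{equiv}, this bounds the first two terms.
Theorem~\ref{thm:stability}, applied to $u_I-\Pi u$, bounds the third.

(ii) Extend $u$ by zero, and let $B_\nu$ be the ball of centre $\nu$ and radius $\rho h_\nu$.
At interior vertices, let $v(\nu)$ be the mean of $u$ over $B_\nu$, and set all other DoFs to zero.
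The convex set $\widetilde K:=\{x:\dist(x,K)<\rho h_K\}$ contains $B_\nu$ for all vertices $\nu$ of $K$.
Let $c_K$ be the mean of $u$ over $\widetilde K$.
The Poincar\'e inequality gives
\[
|v(\nu)-c_K|\lesssim h_K^{-3/2}\|u-c_K\|_{0,\widetilde K}\lesssim h_K^{-1/2}|u|_{1,\widetilde K}.
\]
This also holds for $\nu\in\partial\Omega$, because $u=0$ on $B_\nu\setminus\Omega$ and $|B_\nu\setminus\Omega|\gtrsim h_K^3$.
Hence $\|v-c_K\|_{\infty,\partial K}\lesssim h_K^{-1/2}|u|_{1,\widetilde K}$.
The trace inequality gives $\|u-c_K\|_{0,\partial K}\lesssim h_K^{1/2}|u|_{1,\widetilde K}$.
We conclude by~\eqref{equiv}, since the sets $\widetilde K\cap\Omega$ have bounded overlap.
\end{proof}

\section{The geometry of simple vertices}\label{sec:geometry}

Section~\ref{ss:lifting} attaches a dual point to each regular element.
Section~\ref{ss:transversal} uses these points to find vertices that detect a given pressure jump.

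\subsection{Reciprocal tetrahedra and liftings}\label{ss:lifting}

\begin{lem}\label{lem:tetra}
Let $\nu$ be a simple vertex with elements $K_0,\dots,K_3$.
Any two of them share a face, and any three share an edge that is not contained in the fourth.
Let $n_{ij}$ be the unit normal of $K_i\cap K_j$ pointing into $K_j$.
There are affinely independent points $y_0,\dots,y_3$ such that each $y_j-y_i$, $j\ne i$, is a positive multiple of $n_{ij}$.
They are unique up to translation and positive dilation.
\end{lem}
\begin{proof}
Each $K_i$ has at least three faces at $\nu$, shared with distinct elements.
So it has exactly three, one for each other element.
The edge between two of them is not contained in the third, which proves the first claim.

Let $t_l$ be the direction, from $\nu$, of the edge not contained in $K_l$.
The tangent cone of $K_i$ at $\nu$ is generated by the $t_l$ with $l\ne i$.
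The four cones are pointed and cover $\R^3$.
Hence $-t_0$ lies in none of the cones of $K_1,K_2,K_3$, and is interior to that of $K_0$.
After positive rescalings, we may thus assume $\sum_lt_l=0$.

Define $y_i$ by $y_i\cdot t_l=1$ for $l\ne i$, so that $y_i\cdot t_i=-3$.
For $j,l\ne i$ we get $(y_j-y_i)\cdot t_l=-4\delta_{jl}$.
This proves existence.
Uniqueness holds because a triangle is determined, up to translation and dilation, by the directions of its sides.
\end{proof}

We call $y_0y_1y_2y_3$ a \emph{reciprocal tetrahedron} at $\nu$.
Its triangle $y_iy_jy_k$ is orthogonal to the edge $K_i\cap K_j\cap K_k$.
The angle of this triangle at $y_i$ is $\pi$ minus the dihedral angle of $K_i$ at that edge.
By (M1), dihedral angles are at least $2\arcsin\rho\ge2\rho$.
Therefore
\begin{equation}\label{maxangle}
\text{all angles of the triangles }y_iy_jy_k\text{ are at most }\pi-2\rho .
\end{equation}
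No lower bound on these angles is available.

We now glue reciprocal tetrahedra together.
We use two facts from topology~\cite{Bj}.
First, the nerve of finitely many convex polytopes is homotopy equivalent to their union.
Second, on a simply connected simplicial complex, every $1$-cocycle with values in an abelian group is the coboundary of a function on the nodes, unique up to a constant.

Let $K$ be regular, and let $F$, $F'$ be two of its faces with a common edge.
The reciprocal triangle of that edge fixes the ratio of the lengths of its sides normal to $F$ and $F'$.
By Lemma~\ref{lem:tetra}, the product of these ratios around each vertex of $K$ equals one.
So they form a cocycle on the boundary of the dual polytope of $K$, which is a triangulated sphere.
Hence we can fix numbers $s_F^K>0$, one for each face $F$ of $K$, that realize all these ratios.

Let $U\subset\Omega$ be a bounded open convex set that meets only regular elements.
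A \emph{lifting on} $U$ is a family of affine functions $\ell_K$ and numbers $\mu_K>0$, indexed by the elements meeting $U$, such that
\begin{equation}\label{lift}
\ell_{K'}(x)-\ell_K(x)=\mu_K\,s_F^K\;n_{K|F}\cdot(x-x_F)\qquad\text{whenever the face }F=K\cap K'\text{ meets }U.
\end{equation}
We write $y_K:=\nabla\ell_K$.
At each vertex in $U$, the four points $y_K$ form a reciprocal tetrahedron.
A lifting on $U$ restricts to a lifting on every open convex subset.
The next lemma is a local version of the theorem of Davis and Aurenhammer~\cite{Davis,Aur}.

\begin{lem}\label{lem:lift}
A lifting on $U$ exists.
It is unique up to a common positive factor and the addition of a common affine function.
The function $\psi$ equal to $\ell_K$ on each $K\cap U$ is convex, and $\psi\ge\ell_K$ on $U$ for every $K$ meeting $U$.
\end{lem}
\begin{proof}
The nerve of the sets $K\cap U$ does not change if $U$ is replaced by a large enough convex polytope contained in it.
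So the nerve is contractible.
By Lemma~\ref{lem:tetra}, its edges and triangles correspond to the faces and edges of the mesh that meet $U$.

Consider the ratios $s_F^K/s_F^{K'}$, where $F=K\cap K'$.
They form a cocycle on the nerve.
Indeed, at a mesh edge, each of the three elements has numbers $s^K_F$ proportional to the side lengths of the same reciprocal triangle.
Hence there are $\mu_K>0$, unique up to a common factor, with $\mu_Ks_F^K=\mu_{K'}s_F^{K'}$.

The right-hand sides of~\eqref{lift} are now antisymmetric in $K$ and $K'$.
Their sum around a mesh edge vanishes on that edge, and has zero gradient because the reciprocal triangle closes.
So they form a cocycle as well.
This yields the $\ell_K$, uniquely up to a common affine function.

The function $\psi$ is continuous.
Along a segment that avoids the edges and is transversal to the faces, its slope increases at each crossing.
Such segments are dense, so $\psi$ is convex.
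Each $\ell_K$ coincides with $\psi$ on an open set, and therefore lies below it.
\end{proof}

\subsection{Transversal vertices on interfaces}\label{ss:transversal}

A \emph{colouring} $\chi$ assigns to each element the value $0$ or $1$.
An \emph{interface} is a face between two elements of different colours.
Let $\nu$ be a simple vertex of an interface $G$.
With the notation of Lemma~\ref{lem:tetra}, there is a unique $g_\nu\in\R^3\setminus\{0\}$ such that
\begin{equation}\label{gnu}
g_\nu\cdot(y_j-y_i)=\chi(K_j)-\chi(K_i)\qquad\forall i,j .
\end{equation}
Thus $g_\nu$ is tangent to every face at $\nu$ that is not an interface, and crosses every interface from colour $0$ to colour $1$.
If $G=K_0\cap K_1$, its \emph{transversality} at $\nu$ is
\begin{equation}\label{tau}
\tau(G,\nu):=\frac{|g_\nu\cdot n_G|}{|g_\nu|}=\frac1{|g_\nu|\,|y_1-y_0|} .
\end{equation}
This number does not depend on the choice of the reciprocal tetrahedron.

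For an interior face $F$, let $\omega_0(F)$ consist of its two elements.
Let $\omega_{k+1}(F)$ consist of the elements of $\omega_k(F)$ and their neighbours.
Set $m:=\lceil\rho^{-3}\rceil+1$.

\begin{thm}\label{thm:geometry}
For every $\delta>0$ there is $\tau_0>0$, depending only on $\delta$, $\Omega$, $\rho$, and $\kappa$, with the following property.
Given any colouring and any interface $F$ with $|F|\ge\delta\hF^2$, there is an interface $G$, between two elements of $\omega_m(F)$, such that $|G|\ge\tau_0\hF^2$ and at least one of the following holds:
\begin{itemize}
\item $G$ is enriched;
\item $G$ has a simple vertex $\nu$ with $\tau(G,\nu)\ge\tau_0$.
\end{itemize}
\end{thm}
\begin{proof}
We argue by contradiction.
After passing to a limit configuration, we prove three preliminary facts.
We then use them to build a sequence of nested cones whose solid angles decrease too fast.

\medskip\noindent\textbf{The limit configuration.}
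Suppose that for each $n$ there is a counterexample with $\tau_0=1/n$.
Translate and dilate it so that $0\in F$ and $\hF=1$, and write $\omega_k$ for $\omega_k(F)$.
The patch $\omega_m$ has a bounded number of elements and vertices, and its elements have diameters in $[\rho^{m+1},\rho^{-m}]$.

We will extract subsequences finitely many times without further mention.
We may assume that the patches have the same combinatorial structure, colours, and enriched faces.
We may also assume that all their vertices and unit normals converge.
A superscript $n$ marks an object of the $n$-th mesh, and the same letter without superscript denotes its Hausdorff limit.
Limit elements are convex and satisfy (M1).
Every compact subset of the interior of $K$ lies in $K^n$ for large~$n$.

A face between two elements of $\omega_m$ is called \emph{large} if its limit has positive area.
It is called \emph{active} if it is a large interface.
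The face $F$ is active.
By our assumption, an active face $G$ is not enriched.
By (E), all its vertices are then simple, and so
\begin{equation}\label{tauzero}
\tau(G^n,\nu^n)\to0\qquad\text{for every vertex }\nu^n\text{ of }G^n .
\end{equation}
Put $r:=\kappa\rho^{m+1}/2$, and let $G$ be active with both elements in $\omega_{m-1}$.
The boundary of the domain is covered by irregular elements.
Hence (E) also implies that, for large $n$,
\begin{equation}\label{safe}
\text{the $r$-neighbourhood of $G$ lies in the domain and meets only regular elements of $\omega_m$.}
\end{equation}

In the three facts below, $G$ is such a face and $\xi$ is a corner, that is, an extreme point, of the limit polygon $G$.
Let $B$ be an open ball centred at $\xi$, of radius at most $r$.
We take it so small that every limit element or face meeting $\overline B$ contains $\xi$.
In the first two facts we use a lifting on $B$ for each large $n$.
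We omit the superscript $n$ from $\psi$, $\ell_K$, and $y_K$, and abbreviate $\ell_{K_i}$ and $y_{K_i}$ by $\ell_i$ and $y_i$.

\medskip\noindent\textbf{Preliminary fact 1.}
\emph{The elements of $G$ can be named $K_0$ and $K_1$ so that the following holds.
There are a vertex $\nu^n\to\xi$ of $G^n$ and an element $K_2^n\ni\nu^n$ with}
\begin{equation}\label{short}
\chi(K_2)\ne\chi(K_1),\qquad|y_2-y_1|=o(|y_0-y_1|).
\end{equation}

The exterior angle of $G$ at $\xi$ is positive.
A linear function maximized over $G$ only at $\xi$ is maximized over $G^n$ at vertices tending to $\xi$.
So the exterior angles of $G^n$ at these vertices add up, in the limit, to at least that of $G$ at $\xi$.
Their number is bounded.
Hence one of these vertices, $\nu^n$, has interior angle $\alpha^n$ bounded away from $\pi$.
This angle is also bounded away from $0$, since $G^n$ has bounded diameter and area bounded below.

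Let $K_0,K_1$ be the elements of $G$, and $K_2,K_3$ the other two elements at $\nu^n$.
For $j=2,3$, choose $i(j)\in\{0,1\}$ so that $y_{i(j)}$ is the nearer of $y_0$ and $y_1$ to $y_j$.
Let $d_j$ be the unit vector along $y_j-y_{i(j)}$, and let $\gamma_j$ be the angle of the triangle $y_0y_1y_j$ at $y_{i(j)}$.
Then $\gamma_j$ is the larger of the angles at $y_0$ and $y_1$.
By~\eqref{maxangle}, $\rho\le\gamma_j\le\pi-2\rho$.

The vectors $d_2$ and $d_3$ are orthogonal, respectively, to the two edges of $G^n$ at $\nu^n$.
Therefore
\[
|\det(n_{G^n},d_2,d_3)|=\sin\gamma_2\,\sin\gamma_3\,\sin\alpha^n ,
\]
which is bounded away from zero.
By~\eqref{gnu}, with $C$ independent of $n$,
\[
|g_{\nu^n}|\le C\Big(\frac1{|y_0-y_1|}+\sum_{j=2,3}\frac{|\chi(K_j)-\chi(K_{i(j)})|}{|y_j-y_{i(j)}|}\Big).
\]
By~\eqref{tau} and~\eqref{tauzero}, $|g_{\nu^n}|\,|y_0-y_1|\to\infty$.
So for one of the indices $j$, the numerator equals one and $|y_j-y_{i(j)}|=o(|y_0-y_1|)$.
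After renaming, this is~\eqref{short}.

We call $K_1$ the \emph{inner} and $K_0$ the \emph{outer} element of $G$.
We denote by $P$ the plane of $G$, and by $P^+$ the closed half-space bounded by $P$ that contains $K_1$.

\medskip\noindent\textbf{Preliminary fact 2.}
\emph{There is an active face $G'\ni\xi$ both of whose elements $K$ satisfy}
\begin{equation}\label{cluster}
|y_K-y_1|=o(|y_0-y_1|).
\end{equation}

The limits of all edges, and of all faces that are not large, form a finite union of segments and points.
Choose $a\in B\cap\operatorname{int}K_1$ and $b\in B\cap\operatorname{int}K_2$ such that $[a,b]$ avoids this union.
For large $n$, the segment $[a,b]$ passes from $K_1^n$ to $K_2^n$ crossing only large faces, at relative interior points.
Since $\chi(K_1)\ne\chi(K_2)$, one of these faces is an interface $G'$.
Its limit meets $B$, and hence contains $\xi$.

Fix $\epsilon>0$ such that, for large $n$, the closed balls of radius $\epsilon$ about $a$ and $b$ lie in $K_1^n\cap B$ and $K_2^n\cap B$, respectively.
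By Lemma~\ref{lem:lift}, $\psi-\ell_1$ is convex and nonnegative.
It vanishes on the first ball.
On the second ball it equals $\ell_2-\ell_1$, which vanishes at $\nu^n\in B$.
Consequently
\[
0\le\psi-\ell_1\le h_B\,|y_2-y_1|\qquad\text{on the closed $\epsilon$-neighbourhood of }[a,b].
\]
An element $K$ of $G'$ has a point $x\in K^n\cap[a,b]$.
The affine function $\ell_K-\ell_1$ lies below $\psi-\ell_1$ and is nonnegative at $x$.
Hence $\epsilon|y_K-y_1|\le h_B|y_2-y_1|$, and~\eqref{cluster} follows from~\eqref{short}.

\medskip\noindent\textbf{Preliminary fact 3.}
\emph{Let $U\supset B$ be a fixed bounded open convex set that carries a lifting for all large $n$.
If an element $K$ satisfies~\eqref{cluster} for these liftings, and its limit contains a point of $P\cap U$, then $K\subset P^+$.}

The function $\ell_1-\ell_K$ is nonnegative on $K_1^n\cap U$ and nonpositive on $K^n\cap U$.
So it vanishes somewhere in $U$.
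By~\eqref{cluster}, it is $o(|y_0-y_1|)$ uniformly on $U$.
On $K^n\cap U$ we have $\ell_K\ge\ell_0$, and therefore
\[
\frac{\ell_1-\ell_0}{|y_0-y_1|}\ge\frac{\ell_1-\ell_K}{|y_0-y_1|}=o(1).
\]
By~\eqref{lift}, the left-hand side is the signed distance from the plane of $G^n$, positive on the side of $K_1^n$.
In the limit, $K\cap U\subset P^+$.
As $K$ is convex and contains a point of $P\cap U$, all of $K$ lies in $P^+$.

\medskip\noindent\textbf{Reaching a contradiction.}
Let $G_1:=F$, and let $\xi_1$ be any corner of $G_1$.
For $k=1,\dots,m$, we apply Facts 1 and 2 to the pair $(G_k,\xi_k)$.
This yields a ball $B_k$, a plane $P_k$, a half-space $P_k^+$, and an active face $G_{k+1}\ni\xi_k$.
The elements of $G_{k+1}$ contain $\xi_k$ in the limit, so they are neighbours of those of $G_k$ and belong to $\omega_k$.
We show by induction that the corners can be chosen so that
\begin{equation}\label{induction}
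\xi_k\in P_1\cap\dots\cap P_k,\qquad
\text{both elements of }G_{k+1}\text{ lie in }D_k:=P_1^+\cap\dots\cap P_k^+ .
\end{equation}

For $k=1$, this is Fact 3 with $U=B_1$.
The two elements of $G_2$ lie in $P_1^+$ and on opposite sides of $P_2$.
So $P_2\ne P_1$, and $L:=P_1\cap P_2$ is a line through $\xi_1$.

Assume~\eqref{induction} up to some $k<m$.
Since $G_{k+1}\subset D_k$, the set $G_{k+1}\cap P_1\cap\dots\cap P_k$ is an extreme subset of the polygon $G_{k+1}$.
It is not empty, as it contains $\xi_k$.
So it contains a corner of $G_{k+1}$, which we take as $\xi_{k+1}$.
This proves the first claim in~\eqref{induction} for $k+1$.

The points $\xi_1,\dots,\xi_{k+1}$ lie on $L$, and $[\xi_j,\xi_{j+1}]\subset G_{j+1}$.
Hence their convex hull is a segment covered by $G_2,\dots,G_{k+1}$.
Let $U$ be its open $r$-neighbourhood.
By~\eqref{safe} and Lemma~\ref{lem:lift}, $U$ carries a lifting for all large $n$.
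By uniqueness on each ball $B_j\subset U$, the relation~\eqref{cluster} obtained at step $j$ also holds for the liftings on~$U$.

Let $y^{(j)}$ be the point $y_K$ of the inner element of $G_j$.
Let $s_j$ be the distance between the points $y_K$ of the two elements of $G_j$.
Then~\eqref{cluster} gives
\[
s_{j+1}=o(s_j),\qquad|y^{(j+1)}-y^{(j)}|=o(s_j)\qquad(j\le k).
\]
It also gives $|y_K-y^{(k+1)}|=o(s_{k+1})$ for both elements $K$ of $G_{k+2}$.
By the triangle inequality, $|y_K-y^{(j)}|=o(s_j)$ for every $j\le k+1$.
These two elements contain $\xi_{k+1}\in P_j\cap U$.
Fact 3, applied to each $(G_j,\xi_j)$, shows that they lie in $D_{k+1}$.
The induction is complete.

The set $D_k$ is a cone with respect to every point of $P_1\cap\dots\cap P_k$.
Let $\theta_k$ be the fraction of a ball centred at such a point that $D_k$ occupies.
It depends neither on the point nor on the radius, and $\theta_1=1/2$.
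For $k<m$, consider the outer element $K$ of $G_{k+1}$.
It lies in $D_k$, its interior is disjoint from $D_{k+1}$, and it contains $\xi_{k+1}$, which is an apex of both cones.
By (M1), it fills a fraction at least $\rho^3$ of the ball of centre $\xi_{k+1}$ and radius $h_K$.
Therefore $\theta_{k+1}\le\theta_k-\rho^3$.
We obtain $0\le\theta_m\le1/2-(m-1)\rho^3<0$, a contradiction.
\end{proof}

\section{The inf-sup condition and error estimates}\label{sec:infsup}

Section~\ref{ss:infsup} combines Theorem~\ref{thm:geometry} with the estimates of Section~\ref{sec:spaces}.
Section~\ref{ss:error} applies the result to problem~\eqref{model}.

\subsection{The inf-sup condition}\label{ss:infsup}

\begin{thm}\label{thm:infsup}
Assume \emph{(M1)}, \emph{(M2)}, and \emph{(E)}.
For all $q\in Q_h$,
\begin{align}
\|q\|_{0,\Omega}&\lesssim\sup_{0\ne v\in V_h}\frac{(\div v,q)_\Omega}{\tn v},\label{infsup}\\
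\|q\|_{0,\Omega}&\lesssim\Lambda^{1/2}\sup_{0\ne v\in V_h}\frac{(\div v,q)_\Omega}{|v|_{1,\Omega}} .\label{infsupH1}
\end{align}
The hidden constants depend only on $\Omega$, $\rho$, and $\kappa$.
\end{thm}
\begin{proof}
Bound~\eqref{infsupH1} follows from~\eqref{infsup} and Theorem~\ref{thm:stability}.
Let $M$ be the supremum in~\eqref{infsup}.
For an interior face $F=K\cap K'$ with $n_F$ pointing into $K'$, set $[q]_F:=q_{|K}-q_{|K'}$.
Sums below run over interior faces and vertices.

\medskip\noindent\textbf{The nodal residuals.}
Define $R_\nu:=\sum_{F\ni\nu}w_{F,\nu}[q]_F\,n_F$.
By~\eqref{weights}, every $v\in V_h$ satisfies
\begin{equation}\label{bform}
(\div v,q)_\Omega=\sum_F[q]_F\int_Fv\cdot n_F=\sum_\nu v(\nu)\cdot R_\nu+\frac13\sum_{F\in\mathcal F^+}|F|\,[q]_F\,\beta_F(v).
\end{equation}
Set
\[
\eta^2:=\sum_\nu h_\nu^{-1}|R_\nu|^2+\sum_{F\in\mathcal F^+}\hF^{-1}|F|^2[q]_F^2 .
\]
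Choose $v(\nu)=h_\nu^{-1}R_\nu$ and, for $F\in\mathcal F^+$, $\beta_F(v)=\hF^{-1}|F|[q]_F$.
Then $(\div v,q)_\Omega\ge\eta^2/3$, and $\tn v\lesssim\eta$ by~\eqref{equiv}.
Hence $\eta\lesssim M$.

\medskip\noindent\textbf{Controlling the jumps.}
Let $\delta>0$, and let $C_\delta$ denote constants that may also depend on $\delta$.
Fix an interior face $F$ with $|F|\ge\delta\hF^2$.
Let $\eta_F^2$ collect the terms of $\eta^2$ associated with vertices and faces of elements of $\omega_m(F)$.

Take any $t$ strictly between the two values of $q$ at $F$.
Give colour $1$ to the elements where $q>t$ and colour $0$ to the others.
Then $F$ is an interface, and Theorem~\ref{thm:geometry} provides an interface $G=G(t)$.
We claim that
\begin{equation}\label{jumpG}
\hF^{3/2}\,|[q]_G|\le C_\delta\,\eta_F .
\end{equation}
If $G$ is enriched, this follows from $|G|\ge\tau_0\hF^2$.
Otherwise, let $\nu$ be the vertex given by the theorem.
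By~\eqref{gnu}, faces at $\nu$ that are not interfaces do not contribute to $g_\nu\cdot R_\nu$.
Across each interface, $q$ increases in the direction of $g_\nu$.
As the weights are positive, all remaining terms have the same sign.
Thus
\[
|R_\nu|\ge\frac{|g_\nu\cdot R_\nu|}{|g_\nu|}\ge w_{G,\nu}\,|[q]_G|\,\tau(G,\nu)\gtrsim\tau_0^2\,\hF^2\,|[q]_G| ,
\]
which proves~\eqref{jumpG}.

Since $G(t)$ is an interface, $t$ lies in the closed interval between the two values of $q$ at $G(t)$.
These intervals therefore cover the open interval between the two values of $q$ at $F$.
Only boundedly many distinct faces $G(t)$ occur.
So~\eqref{jumpG} yields $\hF^{3/2}|[q]_F|\le C_\delta\eta_F$.

We now sum over $F$.
The patches $\omega_m(F)$ have bounded overlap, and $|F|\lesssim\hF^2$.
For faces with $|F|<\delta\hF^2$, we use instead $\hF^3[q]_F^2\lesssim\|q\|_{0,K\cup K'}^2$.
This gives, with $C$ independent of $\delta$,
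\begin{equation}\label{jumps}
J^2:=\sum_F\hF|F|\,[q]_F^2\le C_\delta M^2+C\delta\,\|q\|_{0,\Omega}^2 .
\end{equation}

\noindent\textbf{Proving the bound~\eqref{infsup}.}
We follow~\cite{Ver}.
By~\eqref{bog}, there is $u\in[H^1_0(\Omega)]^3$ with $\div u=q$ and $|u|_{1,\Omega}\lesssim\|q\|_{0,\Omega}$.
Let $v\in V_h$ be given by Theorem~\ref{thm:interpolation}(ii).
Then
\[
\|q\|_{0,\Omega}^2=(\div v,q)_\Omega+\sum_F[q]_F\int_F(u-v)\cdot n_F\lesssim(M+J)\,\|q\|_{0,\Omega} .
\]
Insert~\eqref{jumps}, and fix $\delta$ small enough to absorb its last term into the left-hand side.
\end{proof}

\begin{remark}
Neither part of (E) can be dropped altogether.
If all vertices of an element $K$ lie on $\partial\Omega$ and none of its faces is enriched, then the indicator function of $K$, minus its mean, is a spurious pressure.

Next, divide the unit cube into an even number of equal cubes of side $h$, and enrich only the $O(h^{-2})$ faces near the boundary.
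All weights equal $|F|/4$, so the checkerboard pressure $q=\pm1$ has $R_\nu=0$ at every interior vertex.
By~\eqref{bform}, the inf-sup constant is $O(h^{1/2})$.
Yet simple meshes exist whose elements are arbitrarily close to these cubes: take the Voronoi cells of a generic small perturbation of their centres.
On such meshes, \eqref{infsup} holds with a constant independent of $h$ and of the size of the perturbation.
\end{remark}

\begin{remark}
The face space enters the geometric part of the proof only through the bound $w_{F,\nu}\gtrsim|F|$ in~\eqref{weights}.
We make no claim for face spaces that violate this bound.
For the enhanced face space of~\cite{AABMR}, the bound would have to be checked on the given mesh.
\end{remark}

\subsection{Error estimates}\label{ss:error}

The method seeks $(u_h,p_h)\in V_h\times Q_h$ such that
\begin{equation}\label{method}
\begin{aligned}
a_h(u_h,v)+(\div v,p_h)_\Omega&=\sum_K(f,\Pi v)_K&&\forall v\in V_h,\\
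(\div u_h,q)_\Omega-\lambda^{-1}(p_h,q)_\Omega&=0&&\forall q\in Q_h .
\end{aligned}
\end{equation}
Since $\div V_h\subset Q_h$, we have $\div u_h=\lambda^{-1}p_h$ pointwise.
For $\lambda<\infty$, eliminating $p_h$ gives a displacement method of the type considered in~\cite{GTP}.

\begin{thm}\label{thm:error}
Assume \emph{(M1)}, \emph{(M2)}, and \emph{(E)}.
Problem~\eqref{method} has a unique solution.
If the solution of~\eqref{model} satisfies $u\in[H^2(\Omega)]^3$ and $p\in H^1(\Omega)$, then
\[
\sum_K|u-\Pi u_h|_{1,K}^2+\|p-p_h\|_{0,\Omega}^2+\Lambda^{-1}|u-u_h|_{1,\Omega}^2\lesssim\mathcal E^2:=\sum_Kh_K^2\big(|u|_{2,K}^2+|p|_{1,K}^2\big).
\]
The hidden constant does not depend on $\lambda\in(0,\infty]$.
\end{thm}
\begin{proof}
If $f=0$, testing with $(u_h,p_h)$ and using Lemma~\ref{lem:korn} gives $u_h=0$.
Then~\eqref{infsup} gives $p_h=0$.
So the square system~\eqref{method} is nonsingular.

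\medskip\noindent\textbf{A divergence preserving interpolant.}
Let $\Pi^0$ denote the elementwise mean.
The divergence theorem and Theorem~\ref{thm:interpolation}(i) give
\[
\|\Pi^0\div(u-u_I)\|_{0,K}\lesssim h_K^{1/2}\|u-u_I\|_{\infty,\partial K}\lesssim h_K|u|_{2,K} .
\]
By~\eqref{infsup}, there is $w\in V_h$ with $\div w=\Pi^0\div(u-u_I)$ and $\tn w\lesssim\mathcal E$.
Then $u_*:=u_I+w$ satisfies
\begin{equation}\label{ustar}
\div u_*=\lambda^{-1}\Pi^0p,\qquad\sum_K\tn{\Pi u-u_*}_K^2\lesssim\mathcal E^2 .
\end{equation}

\noindent\textbf{Consistency.}
Let $\sigma:=2\eps(u)+pI$, so that $-\div\sigma=f$ and $\Pi^0\sigma=2\eps(\Pi u)+(\Pi^0p)I$.
For $v\in V_h$, we have $\sum_K(\sigma n_K,v)_{\partial K}=0$.
Also, $\int_{\partial K}(v-\Pi v)\otimes n_K=0$.
Integrating by parts on each element thus yields
\[
\sum_K(f,\Pi v)_K=\sum_Ka_h^K(\Pi u,v)+(\div v,\Pi^0p)_\Omega+\sum_K\big((\sigma-\Pi^0\sigma)n_K,v-\Pi v\big)_{\partial K} .
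\]
Put $e:=u_h-u_*$ and $\pi_h:=p_h-\Pi^0p$.
Then $\div e=\lambda^{-1}\pi_h$, and
\[
a_h(e,v)+(\div v,\pi_h)_\Omega=\sum_Ka_h^K(\Pi u-u_*,v)+\sum_K\big((\sigma-\Pi^0\sigma)n_K,v-\Pi v\big)_{\partial K} .
\]
The trace inequality gives $\|\sigma-\Pi^0\sigma\|_{0,\partial K}\lesssim h_K^{1/2}|\sigma|_{1,K}$.
By~\eqref{equiv}, $\|v-\Pi v\|_{0,\partial K}\lesssim h_K^{1/2}\tn v_K$.
With~\eqref{ustar}, the right-hand side is bounded by a constant times $\mathcal E\,\tn v$.

\medskip\noindent\textbf{Proving the error bound.}
Take $v=e$.
Since $(\div e,\pi_h)_\Omega\ge0$, Lemma~\ref{lem:korn} gives $\tn e\lesssim\mathcal E$.
Then~\eqref{infsup} gives $\|\pi_h\|_{0,\Omega}\lesssim\mathcal E$.
By~\eqref{ustar}, $\sum_K\tn{\Pi u-u_h}_K^2\lesssim\mathcal E^2$.
The Poincar\'e inequality bounds $|u-\Pi u|_{1,K}$ and $\|p-\Pi^0p\|_{0,K}$, which yields the first two terms of the assertion.
For the third, apply Theorem~\ref{thm:stability} to $\Pi u-u_h$ on each element.
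\end{proof}

\section{Conclusions}\label{sec:conclusions}

On shape-regular meshes of convex polyhedra, having four elements at each interior vertex is enough for uniform inf-sup stability with vertex velocities and constant pressures, once a boundary layer of faces is enriched.
This extends the planar result of~\cite{BL} to three dimensions, with no restriction on faces and edges.
The resulting method is locking-free, and exactly divergence free for the Stokes problem.

The inf-sup constant comes from a compactness argument and is not explicit in $\rho$ and $\kappa$.
We have not treated nonconvex elements, nor decided whether the factor $\Lambda^{1/2}$ in~\eqref{infsupH1} is needed.

\end{document}
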